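\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\TL}{\mathcal T_\Lambda}
\newcommand{\TG}{\mathcal T_\Gamma}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}

\begin{document}

\title{Morita equivalences of noncommutative Wiener algebras come from Gabor analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Twisted group algebras, Feichtinger's algebra, Morita equivalence, Beurling--Helson theorem, isomorphism problem}
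\subjclass{Primary 43A20, 42C15; Secondary 16D90, 46L89}

\begin{abstract}
Feichtinger's algebra is an equivalence bimodule between the twisted $\ell^1$-algebras of a lattice and of its adjoint lattice. We prove the converse, for groups that need not be abelian. If two countable groups have no nontrivial finite normal subgroups, then every equivalence bimodule between twisted $\ell^1$-algebras of these groups is induced from a Feichtinger algebra, on which the FC-centres act as a lattice and its adjoint lattice. The equivalence is not assumed to be continuous, isometric or compatible with the involutions. We draw two conclusions: (i) a description of all Morita equivalences and all isomorphisms between the noncommutative Wiener algebras of Gabor analysis, and (ii) the Morita classification of the algebras $\ell^1(\Gamma)$ for all countable groups without nontrivial finite normal subgroups. In particular, the complex algebra $\ell^1(\Gamma)$ determines $\Gamma$ if $\Gamma$ has infinite conjugacy classes, is torsion-free nilpotent, or is bi-orderable.
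\end{abstract}
\maketitle

\section{Introduction}

We begin by recalling how Gabor analysis produces Morita equivalences. Let $G$ be a locally compact abelian group and $\Lambda$ a lattice in $G\times\widehat G$. The absolutely convergent series $\sum a(\lambda)\pi(\lambda)$ of time-frequency shifts form a {\it noncommutative Wiener algebra}, a copy of the twisted group algebra $\ell^1(\Lambda,c)$. The shifts that commute with this algebra are indexed by the {\it adjoint lattice} $\Lambda^\circ$. Rieffel \cite{Ri} showed that the Schwartz space of $G$ is an equivalence bimodule between the smooth noncommutative tori of $\Lambda$ and $\Lambda^\circ$. Luef \cite{Lu} showed that Feichtinger's algebra $M^1(\R^d)$ plays this role for the Wiener algebras, and he identified the generators of the module with multi-window Gabor frames. General groups $G$ are treated in \cite{JL}.

These results construct equivalences. They leave open whether there are others, and hence which Wiener algebras are Morita equivalent or isomorphic. For smooth noncommutative tori, Rieffel and Schwarz \cite{RS} found the relevant action of $SO(n,n|\Z)$ on the parameters. Schwarz \cite{Sc} and Li \cite{Li} proved that its orbits are the classes for {\it complete} Morita equivalence, which includes compatibility with a connection. Elliott and Li \cite{EL} removed that requirement for almost all parameters; see \cite{CEGJ} for isomorphisms. These arguments rest on the canonical derivations, which do not act on $\ell^1(\Lambda,c)$.

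Our second theme is the isomorphism problem for group algebras: what does the algebra $\ell^1(\Gamma)$ remember about the group $\Gamma$? Wendel \cite{We} proved that an isometric isomorphism of group algebras comes from an isomorphism of groups. Greenleaf \cite{Gr} described the contractive homomorphisms, and Kalton and Wood \cite{KW} treated isomorphisms of norm close to one. The isometric theory has recently been extended to crossed products \cite{GR}. For abelian groups no norm restriction is needed, by the theorems of Beurling and Helson \cite{BH} and Cohen \cite{Co}. To our knowledge there has been no comparable description for nonabelian groups, or for twisted algebras of abelian groups. Finite groups show that some hypothesis is necessary, since $\ell^1(\Z/4)\cong\ell^1(\Z/2\times\Z/2)$.

We show that the two questions have a common answer. Let $\Delta(\Gamma)$ be the subgroup of elements with finite conjugacy class, and suppose that $\Gamma$ and $\Lambda$ have no nontrivial finite normal subgroups. Our main result, Theorem \ref{main}, states that every equivalence bimodule between $\ell^1(\Gamma,\sigma)$ and $\ell^1(\Lambda,c)$ is built from two pieces of data. One is an isomorphism $\Gamma/\Delta(\Gamma)\cong\Lambda/\Delta(\Lambda)$. The other is a Feichtinger algebra on which $\Delta(\Lambda)$ and $\Delta(\Gamma)$ act as a lattice and its adjoint lattice. The time-frequency plane and its Schr\"odinger representation are recovered from the bare algebraic bimodule.

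For $\Lambda=\Z^n$ and an arbitrary cocycle this is the converse of Luef's theorem. It implies that every isomorphism of such Wiener algebras is monomial up to an inner automorphism, a noncommutative Beurling--Helson theorem (Theorem \ref{tori}). For trivial cocycles it yields a complete Morita classification (Theorem \ref{groups}). The algebra $\ell^1(\Gamma)$ determines $\Delta(\Gamma)$, the quotient $\Gamma/\Delta(\Gamma)$ and its action on $\Delta(\Gamma)$, and it determines the class of the extension up to an explicit ambiguity of order two. The ambiguity does occur (Example \ref{quat}), but it vanishes whenever $\Delta(\Gamma)$ is central.

The starting observation is that a vector of fixed $\ell^2$-norm and bounded $\ell^1$-norm has a large coefficient. That large coefficients force rigidity is the idea behind the {\it height} of Ioana, Popa and Vaes \cite{IPV}. For groups with infinite conjugacy classes, their Theorem 3.1 already yields an isomorphism of groups from a trace-preserving $*$-isomorphism of the $\ell^1$-algebras. We have neither a given trace nor the weak mixing on which their proof relies. Instead we study the weak closure of the two group actions, in the spirit of de Leeuw and Glicksberg \cite{dLG} and of Host's proof of the idempotent theorem \cite{Ho}. We combine this with concentration-compactness \cite{Lions} and a minimality argument.

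In Section 2 we fix notation and recall the classical results that we use. In Section 3 we decompose the module of an arbitrary bounded homomorphism into blocks. In Section 4 we identify the blocks of an equivalence bimodule and prove the main result. Section 5 contains the applications.

\section{Noncommutative Wiener algebras and Gabor bimodules}

The groups $\Gamma,\Lambda$ are countable and discrete, and cocycles are normalized with values in $\T$. The algebra $A=\ell^1(\Lambda,c)$ consists of the absolutely convergent series $\sum a(\lambda)U_\lambda$, with $U_\lambda U_\mu=c(\lambda,\mu)U_{\lambda\mu}$. Likewise $B=\ell^1(\Gamma,\sigma)$ has generators $V_\gamma$.

An {\it equivalence bimodule} is an invertible $B$-$A$-bimodule in the sense of Morita theory for complex algebras. Equivalently, it is finitely generated and projective on both sides, and each algebra is the full endomorphism algebra of the module over the other. Its bimodule endomorphisms form the centre of $A$, and also the centre of $B$. An isomorphism $B\to A$ makes $A$ an equivalence bimodule.

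The {\it FC-centre} $\Delta(\Gamma)$ consists of the elements with finite conjugacy class. By a theorem of B.~H.~Neumann \cite{Ne}, $\Gamma$ has no nontrivial finite normal subgroup if and only if $\Delta(\Gamma)$ is torsion-free abelian. We need the following facts about such abelian groups.

\begin{theorem}\label{classical}
Let $R$ be a torsion-free abelian group and $Z=\ell^1(R)$.
\begin{enumerate}
\item The only idempotents of $Z$ are $0$ and $1$.
\item {\rm(Beurling--Helson, Cohen)} A unit $z$ with $\sup_{n\in\Z}\|z^n\|<\infty$ is a unimodular multiple of some $U_\rho$.
\item {\rm(Arens--Royden)} Every unit equals $U_\rho\exp v$, with $\rho\in R$ unique and $v\in Z$ unique modulo $2\pi i\Z$. We call $\rho$ its {\rm winding class}.
\item {\rm(Forster)} The group of invertible $Z$-modules is naturally isomorphic to $H^2(\widehat R,\Z)=\bigwedge^2R$.
\end{enumerate}
\end{theorem}

Part (1) holds because $\widehat R$ is connected. For (2) see \cite{BH,Co}, and for (3) and (4) see \cite{Ta}. If $\Gamma$ is abelian, the centre of $B$ is the closed span of the central $V_\rho$. Their indices form a subgroup $R$ on which $\sigma$ is symmetric, hence a coboundary. So the centre is $\ell^1(R)$ after rescaling the generators.

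A {\it phase space} is a second countable locally compact abelian group $K$ with a continuous alternating bicharacter $\Omega$ that identifies $K$ with $\widehat K$. Up to phases and unitary equivalence there is exactly one irreducible projective representation $\pi$ of $K$ with $\pi(x)\pi(y)=\Omega(x,y)\pi(y)\pi(x)$, and it is square integrable \cite{BK}. Thus, for a suitable Haar measure,
\begin{equation}\label{moyal}
\langle h,g\rangle f=\int_K\langle f,\pi(x)g\rangle\,\pi(x)h\,dx .
\end{equation}
Let $M^1$ be the set of vectors $f$ with $\langle f,\pi(\cdot)f\rangle\in L^1(K)$. The usual convolution inequalities derived from \eqref{moyal} show that, for nonzero $f$ and $g$,
\begin{equation}\label{window}
\langle f,\pi(\cdot)g\rangle\in L^1(K)\quad\Longleftrightarrow\quad f,g\in M^1 .
\end{equation}
For $K=G\times\widehat G$ the operators $\pi(x)$ are the time-frequency shifts and $M^1$ is Feichtinger's algebra $M^1(G)=S_0(G)$ \cite{Fe}. The adjoint of a lattice $\Lambda\subset K$ is $\Lambda^\circ=\{x:\Omega(x,\Lambda)=1\}$.

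\begin{definition}
Let $\Gamma$ and $\Lambda$ be abelian. A $B$-$A$-bimodule $E$ is a {\rm Gabor bimodule} if $\Lambda$ can be identified with a lattice in a phase space, $\Gamma$ with $\Lambda^\circ$, and $E$ with $M^1$, in such a way that $U_\lambda$ and $V_\gamma$ act as unimodular multiples of $\pi(\lambda)$ and $\pi(\gamma)$.
\end{definition}

We now describe the setting of the next two sections. Let $p\in M_k(A)$ be a nonzero idempotent, let $E=pA^k$, and let $\phi:B\to pM_k(A)p$ be a bounded unital homomorphism. Every equivalence bimodule has this form, with $\phi$ a topological isomorphism. Indeed, $B$ has a faithful $*$-representation and is therefore semisimple, so continuity follows from Johnson's theorem \cite{Jo}.

We regard elements of $E$ as functions $\Lambda\to\mathbb C^k$, with the norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$. They form a dense subspace of $\cH=p\,\ell^2(\Lambda)^k$. Put $u_\gamma\xi=\phi(V_\gamma)\xi$ and $r_\lambda\xi=\xi U_\lambda$. Then
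\[
\TG=\{zu_\gamma:z\in\T,\ \gamma\in\Gamma\},\qquad \TL=\{zr_\lambda:z\in\T,\ \lambda\in\Lambda\}
\]
are commuting groups of operators, and $\cG=\TG\TL$ is bounded on $E$ and on $\cH$.

\begin{lemma}\label{unitary}
There is an equivalent inner product on $\cH$ for which $\cG$ is unitary. The weak operator closure $\cS$ of $\cG$ is a compact metrizable semigroup of contractions, closed under adjoints. There is a constant $M$ with $\|s\xi\|_1\le M\|\xi\|_1$ for all $s\in\cS$ and $\xi\in E$.
\end{lemma}
\begin{proof}
The group $\TL$ is unitary for the inner product of $\ell^2$, and its commutant $N$ on $\cH$ is a finite von Neumann algebra. A bounded group of invertible elements of a finite von Neumann algebra is similar, within that algebra, to a unitary group \cite{VZ}. Applied to $\TG\subset N$, this gives the inner product. Multiplication of operators is separately weakly continuous, so $\cS$ is a semigroup. The bound passes from $\cG$ to $\cS$ by Fatou's lemma.
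\end{proof}

From now on $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to this inner product. We say that $t_j=z_jr_{\lambda_j}$ {\it tends to infinity} if $\lambda_j$ leaves every finite set; then $t_j\to0$ weakly. Otherwise a subsequence converges in operator norm. Hence the action is proper:
\begin{enumerate}
\item[(P)] If $\xi_j\to\xi\neq0$ and $t_j\xi_j$ converges, both in norm, then $(t_j)$ does not tend to infinity.
\end{enumerate}

Suppose that $E$ is an equivalence bimodule. By the open mapping theorem it is then topologically a direct summand of some $B^l$. So (P) also holds for $\TG$, provided that convergence is taken in $\|\cdot\|_1$. Moreover, since $E$ is finitely generated, pointwise convergence on $E$ is norm convergence in $B=\operatorname{End}_A(E)$.

\section{Blocks of projective modules over noncommutative Wiener algebras}

In this section $\phi$ is any bounded unital homomorphism. We first compare the two topologies on an orbit; see \cite{Me} for statements of this kind.

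\begin{lemma}\label{kadec}
Let $\xi\in E$. If $s_j\in\cS$ and $s_j\xi\to\xi$ weakly, then $\|s_j\xi-\xi\|_1\to0$. Consequently, if $g_j\in\cG$ and $g_j\xi$ converges in $\cH$, then it converges in $E$.
\end{lemma}
\begin{proof}
Let $\nu=\sup_{g\in\cG}\|g\xi\|_1$, which by Fatou's lemma is also the supremum over $\cS$. Choose $g\in\cG$ with $\|g\xi\|_1>\nu-\varepsilon$. The functions $gs_j\xi$ converge pointwise to $g\xi$ and have $\ell^1$-norm at most $\nu$. Hence $\limsup\|gs_j\xi-g\xi\|_1\le\varepsilon$, and so $\limsup\|s_j\xi-\xi\|_1\le M\varepsilon$. For the second claim, apply the first to $g_i^{-1}g_j$ as $i,j\to\infty$.
\end{proof}

The next lemma is the profile decomposition of concentration-compactness, which is elementary in $\ell^1$.

\begin{lemma}\label{profiles}
Let $\xi_j\in E$ with $\|\xi_j\|_1\le L$. After passing to a subsequence, there are at most countably many vectors $\zeta_a\in E$ and sequences $(t_j^a)_j$ in $\TL$ such that:
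\begin{enumerate}
\item $t_j^a\xi_j\to\zeta_a$ weakly, and $\sum_a\|\zeta_a\|_1\le L$;
\item every nonzero weak cluster point of a sequence $t_j\xi_j$ with $t_j\in\TL$ lies in one of the orbits $\TL\zeta_a$;
\item $\|\xi_j-\sum_a(t_j^a)^{-1}\zeta_a\|\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
List distinct points $\lambda_j^1,\lambda_j^2,\dots$ at which $|\xi_j|$ takes its largest values, in decreasing order. Then $|\xi_j|\le L/n$ outside the first $n$ points. Let $t_j^a$ move $\lambda_j^a$ to the identity. By a diagonal argument we may assume that each $t_j^a\xi_j$ converges weakly, and that each $t_j^a(t_j^b)^{-1}$ either converges or tends to infinity. Convergence defines an equivalence relation on the indices, and we retain one index from each class. On a fixed finite set and for large $j$, the functions $t_j^a\xi_j$ with different retained indices come from disjoint parts of $\xi_j$. Fatou's lemma gives (1).

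Given $(t_j)$, pass to a subsequence along which each $t_j(t_j^a)^{-1}$ converges or tends to infinity. If it converges to $t$ for a retained index $a$, then $a$ is unique, and both $t_j\xi_j$ and $t_j\sum_b(t_j^b)^{-1}\zeta_b$ converge pointwise to $t\zeta_a$. Otherwise both converge pointwise to $0$. This proves (2). It also shows that the difference in (3) tends to $0$ in $\|\cdot\|_\infty$. That difference is bounded in $\|\cdot\|_1$, so (3) follows.
\end{proof}

We call $\zeta\in\cH$ {\it concentrated} if for every sequence $(g_j)$ in $\cG$ there are $t_j\in\TL$ such that $t_jg_j\zeta$ has a norm convergent subsequence.

The semigroup $\cS$ maps concentrated vectors to concentrated vectors. Indeed, let $g_j\to s$ and let $t_jg_j\zeta$ converge in norm. If $t_j$ tends to infinity, then $s\zeta=0$. Otherwise $s\zeta$ lies in the norm closure of $\cG\zeta$, and all vectors in that closure are concentrated.

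\begin{proposition}\label{atoms}
Every $\xi\in E$ is a sum $\sum_a\xi_a$ of concentrated vectors with $\sum_a\|\xi_a\|_1\le M^2\|\xi\|_1$.
\end{proposition}
\begin{proof}
The set $\cS\xi$ is compact and metrizable in the weak topology. The group $\cG$ acts by homeomorphisms on the compact space of its nonempty closed subsets, with the Hausdorff metric. Let $X_0$ be the weak closure of $\TL\xi$, and let $X=\lim g_jX_0$ be a point in its orbit closure. Since $\TL$ is normal in $\cG$, the set $X$ consists of the weak limits of sequences $t_jg_j\xi$. By Lemma \ref{profiles}, $X\setminus\{0\}$ is the union of the orbits of the nonzero profiles $\zeta_a$ of $(g_j\xi)$. In particular, for each $\varepsilon>0$ only finitely many $\TL$-orbits in $X$ have norm at least $\varepsilon$.

Choose $Y$ in a minimal closed invariant subset of the orbit closure of $X_0$. We claim that all vectors of $Y$ are concentrated. Suppose not. For $X$ as above, let $m(X)$ be the largest norm of a non-concentrated vector in $X$, or $0$ if there is none. Call the $\TL$-orbits of non-concentrated vectors of this norm {\it top orbits}, and let $n(X)$ be their number.

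Let $(g_j)$ be any sequence in $\cG$, and pass to a subsequence with $g_jY\to Y'$. A non-concentrated $y'\in Y'$ is a weak limit of vectors $g_jy_j$ with $y_j\in Y$. As $\liminf\|y_j\|>0$, we may assume that all $y_j$ lie in one orbit $\TL y$. Thus
\begin{equation}\label{ancestor}
t_jg_jy\to y'\quad\text{weakly, for suitable }t_j\in\TL .
\end{equation}
Then $y'\in\cS y$, so $y$ is not concentrated and $\|y'\|\le\|y\|$. Hence $m(Y')\le m(Y)$. By minimality $Y$ lies in the orbit closure of $Y'$, so equality holds.

If $y'$ lies in a top orbit, then so does $y$, and \eqref{ancestor} holds in norm. Choose such a $y$ for each top orbit of $Y'$, passing to nested subsequences. By (P), different top orbits of $Y'$ give different top orbits of $Y$. Hence $n(Y')\le n(Y)$, and minimality again gives equality. So every top orbit of $Y$ occurs in \eqref{ancestor}, with convergence in norm. Since $(g_j)$ was arbitrary, the vectors in these orbits are concentrated. This contradiction proves the claim.

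Now write $Y=\lim g_jX_0$ and apply Lemma \ref{profiles} to $(g_j\xi)$. The profiles $\zeta_a$ lie in $Y$, so they are concentrated. We may assume that $t_j^ag_j\to s_a$ weakly for each $a$. Applying $g_j^{-1}$ to (3) and taking weak limits gives $\xi=\sum_as_a^*\zeta_a$. The summands are concentrated, and $\sum_a\|s_a^*\zeta_a\|_1\le M^2\|\xi\|_1$.
\end{proof}

\begin{definition}
A {\rm block} is a nonzero orthogonal projection $e\in\cS$ with the following property: for every sequence $(g_j)$ in $\cG$ there are $t_j\in\TL$ such that $t_jg_je$ has a strongly convergent subsequence.
\end{definition}

The following theorem takes the place of Cohen's description of homomorphisms by piecewise affine maps.

\begin{theorem}\label{blocks}
Let $\phi:B\to pM_k(A)p$ be a bounded unital homomorphism.
\begin{enumerate}
\item If $e$ is a block and $s\in\cS$, then $se=0$ or $s$ is isometric on $e\cH$. Distinct blocks are orthogonal, and $\cG$ permutes the blocks by conjugation.
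\item $E$ is the $\ell^1$-direct sum of the spaces $eE$. More precisely, $\xi=\sum_ee\xi$ and $\sum_e\|e\xi\|_1\le M^2\|\xi\|_1$ for all $\xi\in E$.
\item $\bH_e=e\cS e\setminus\{0\}$ is a locally compact group of unitaries on $e\cH$, acting boundedly and strongly continuously on $eE$. The stabilizer of $e$ in $\cG$ has dense image in $\bH_e$, and the stabilizer in $\TL$ has closed cocompact image.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $g_j\to s$ weakly, and let $t_jg_je$ converge strongly. If $t_j$ tends to infinity, then $se=0$. Otherwise a subsequence of $g_je$ converges strongly, and $s$ is isometric on $e\cH$. If $e,f$ are blocks with $fe\ne0$, this gives $e\le f$ and likewise $f\le e$. Conjugates of blocks are clearly blocks.

(2) By Proposition \ref{atoms} it suffices to show that a concentrated vector $\zeta\ne0$ lies in the range of a block. Consider the orthogonal projections in $\cS$ that fix $\zeta$. A decreasing chain of them converges strongly to another one, so by Zorn's lemma there is a minimal one, $e$.

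Suppose that $s\in\cS$ and $\|s\zeta\|=\|\zeta\|$. Then $x=es^*se$ is a positive contraction in $\cS$ that fixes $\zeta$. Its powers converge strongly to the projection onto $\ker(1-x)$. By minimality this projection is $e$, so $s$ is isometric on $e\cH$.

Given $(g_j)$, choose $t_j$ and a subsequence such that $t_jg_j\zeta$ converges in norm and $t_jg_j\to s$ weakly. Then $s$ is isometric on $e\cH$, so $t_jg_je\to se$ strongly. Thus $e$ is a block.

(3) By (1), a nonzero element of $e\cS e$ and its adjoint are both isometric on $e\cH$. So $\bH_e$ is a group of unitaries. It is open in the compact set $e\cS e$, hence locally compact. Lemma \ref{kadec} gives strong continuity on $eE$. If $g_j\to s$ and $ese\neq0$, then $eg_je\ne0$ for large $j$, so $g_j$ stabilizes $e$ by (1). This proves density.

The image of the stabilizer in $\TL$ is closed by (P), and it is normal. Finally let $g_j$ stabilize $e$ and let $t_jg_je$ converge strongly. The blocks $t_jet_j^{-1}$ are eventually not orthogonal, hence eventually equal. Multiplying by a fixed element of $\TL$, we may assume that $t_j$ stabilizes $e$. So the quotient of $\bH_e$ has a dense relatively compact subset, and it is compact.
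\end{proof}

\section{Equivalence bimodules over noncommutative Wiener algebras}

From now on $E$ is an equivalence bimodule. We first determine the stabilizers of the blocks. No hypothesis on the groups is needed for this.

\begin{proposition}\label{stab}
The stabilizer of any block $e$ in $\Gamma$ is $\Delta(\Gamma)$, and its stabilizer in $\Lambda$ is $\Delta(\Lambda)$.
\end{proposition}
\begin{proof}
Let $\gamma\in\Delta(\Gamma)$, and choose $g_j\in\cG$ with $g_j\to e$ weakly. Up to scalars, $g_ju_\gamma g_j^{-1}$ takes finitely many values, so a subsequence converges in norm to some $t\in\TG$. Then $eu_\gamma=te$, and hence $eu_\gamma e\ne0$. Thus $u_\gamma$ stabilizes $e$. The same argument applies to $\Delta(\Lambda)$.

For the converse, fix $0\neq\zeta\in eE$. Let $u_\gamma$ stabilize $e$, and let $(\gamma_j)$ be any sequence in $\Gamma$. Along a subsequence there are $h_j=t_ju_{\gamma_j}$, with $t_j\in\TL$, such that $h_je$ converges strongly. By Lemma \ref{kadec}, both $h_j\zeta$ and
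\[
h_ju_\gamma\zeta=(u_{\gamma_j}u_\gamma u_{\gamma_j}^{-1})\,h_j\zeta
\]
converge in $E$ to nonzero vectors. By (P) for $\TG$, the elements $\gamma_j\gamma\gamma_j^{-1}$ do not tend to infinity. Hence $\gamma\in\Delta(\Gamma)$.

The same argument works for $\Lambda$ once we know that $e$ satisfies the definition of a block with $\TG$ in place of $\TL$. Let $\xi_1,\dots,\xi_l$ generate $E$ over $B$. By the open mapping theorem, each $g\zeta$ with $g\in\cG$ equals $\sum_ab_a\xi_a$, with $\sum_a\|b_a\|$ bounded independently of $g$. Pairing this equation with $g\zeta$ gives $a$ and $\gamma$ with
\[
|\langle\xi_a,u_\gamma^{-1}g\zeta\rangle|\ge\varepsilon ,
\]
where $\varepsilon>0$ does not depend on $g$. So for any sequence $(g_j)$ there are $t_j\in\TG$ such that a subsequence of $t_jg_j$ converges weakly to some $s$ with $se\ne0$. By Theorem \ref{blocks}(1) the convergence is strong on $e\cH$.
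\end{proof}

Put $A_0=\ell^1(\Delta(\Lambda),c)$ and $B_0=\ell^1(\Delta(\Gamma),\sigma)$. Fix a block $e$ and put $E_0=eE$.

\begin{theorem}\label{reduction}
The relation $V_\gamma E_0=E_0U_\lambda$ defines an isomorphism between subgroups of finite index in $\Gamma/\Delta(\Gamma)$ and $\Lambda/\Delta(\Lambda)$. Suppose that $\Gamma$ and $\Lambda$ have no nontrivial finite normal subgroups. Then each group acts transitively on the blocks, the isomorphism is defined on the whole quotients, and $E_0$ is a $B_0$-$A_0$ equivalence bimodule.
\end{theorem}
\begin{proof}
Surjectivity of a bounded map $A^l\to E$ is an open condition. By Theorem \ref{blocks}(2), we may therefore choose finitely many generators of $E$ over $A$, each lying in a single block. So $\Lambda$ has finitely many orbits on the blocks, and likewise $\Gamma$. The stabilizer in $\Gamma$ of the $\Lambda$-orbit of $e$ thus has finite index, and vice versa. The two actions commute, so the first claim follows from Proposition \ref{stab}.

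An element $b\in B$ preserves every block if and only if $b\in B_0$. Indeed, the parts of $b$ supported on different cosets of $\Delta(\Gamma)$ map a given block into different blocks. If $b$ preserves every block, the parts outside $\Delta(\Gamma)$ therefore annihilate $E$, and so they vanish.

Now assume that $\Delta(\Gamma)$ and $\Delta(\Lambda)$ are torsion-free abelian. The sum of the blocks in one $\Lambda$-orbit is a bounded $A$-linear idempotent on $E$. It belongs to $B$ and preserves every block, so it lies in $B_0$, and it commutes with $B_0$. By Theorem \ref{classical}(1) it is the identity. Hence $\Lambda$ acts transitively. The same argument applies to $\Gamma$.

By transitivity we may take the generators $\xi_1,\dots,\xi_l$ of $E$ over $A$ in $E_0$. Since $E$ is projective, there are $A$-linear maps $\iota_a:E\to A$ with $\xi=\sum_a\xi_a\iota_a(\xi)$. For $\xi\in E_0$, applying $e$ shows that this identity persists if each $\iota_a(\xi)$ is restricted to $\Delta(\Lambda)$. So $E_0$ is finitely generated and projective over $A_0$.

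An $A_0$-linear endomorphism $T$ of $E_0$ is therefore bounded. By Theorem \ref{blocks}(2), the formula $\xi U_\lambda\mapsto(T\xi)U_\lambda$ extends it uniquely to an $A$-linear endomorphism of $E$, which preserves every block. Hence $\operatorname{End}_{A_0}(E_0)=B_0$. The same holds with the sides exchanged.
\end{proof}

It remains to treat abelian groups. Here we have to construct the phase space. The closure of the two group actions may supply only part of it: for the identity bimodule of $\ell^1(\Z^n)$ it contains no modulations.

\begin{theorem}\label{abelian}
If $\Gamma$ and $\Lambda$ are torsion-free abelian, then every equivalence bimodule is a Gabor bimodule.
\end{theorem}
\begin{proof}
By Theorem \ref{reduction} the identity is the only block. So $\bH=\cS\setminus\{0\}$ is a locally compact group, $\bH/\T$ is abelian, and $\Lambda$ is a lattice in $\bH/\T$. Let $Z$ be the common centre of $A$ and $B$, acting on $E$.

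{\it Step 1: operators that commute with $\cG$ up to scalars.} Let $\cW$ be the group of bounded invertible operators $W$ on $E$ with $WgW^{-1}\in\T g$ for all $g\in\cG$. It contains $\bH$. We give it the topology of pointwise convergence of $W$ and $W^{-1}$. Compact subsets are bounded, and multiplication is continuous on bounded subsets. The formula $Wr_\lambda W^{-1}=\chi_W(\lambda)r_\lambda$ defines a continuous homomorphism $\chi:\cW\to\widehat\Lambda$.

An element of $\ker\chi$ belongs to $B$ and is an eigenvector for conjugation by each $V_\gamma$. It is therefore supported on one coset of the group $R$ of central indices. Hence
\begin{equation}\label{kernel}
\ker\chi=\TG Z^\times .
\end{equation}
The subgroup $Z^\times$ is open in $\ker\chi$. By Theorem \ref{classical}(3), the exponential map identifies $\ker\chi/\TG$ topologically with the real Banach space $X=Z/i\R$. By Theorem \ref{classical}(2),
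\begin{equation}\label{bounded}
\bK\cap\ker\chi=\TG\quad\text{for every bounded group }\bK\text{ with }\TG\subset\bK\subset\cW .
\end{equation}

{\it Step 2: $\chi$ is onto and has continuous local sections.} Let $\psi$ be a character of $\bH/\T$. Let $\alpha_\psi$ be pointwise multiplication by $\psi|_\Lambda$ on $A^k$, so that $p\alpha_\psi r_\lambda=\psi(\lambda)r_\lambda\,p\alpha_\psi$ on $E$. Define
\[
Y_\psi\xi=\int_{\bH/\TL}\psi(h)\,h\,p\alpha_\psi\,h^{-1}\xi\;dh,\qquad\xi\in E .
\]
The integrand is well defined on the compact group $\bH/\TL$, and it is jointly continuous in $\psi$ and $h$ with values in $E$. So $Y_\psi$ is uniformly bounded and strongly continuous in $\psi$. Also $Y_1=1$, and $Y_\psi h=\psi(h)hY_\psi$ for $h\in\bH$.

The products $Y_{\bar\psi}Y_\psi$ and $Y_\psi Y_{\bar\psi}$ commute with $\cG$. They thus lie in $Z$, and they tend to $1$ in norm as $\psi\to1$. Hence, near $1$, the map $\psi\mapsto Y_\psi$ is a continuous map into $\cW$, and $\chi_{Y_\psi}=\psi|_\Lambda$. Restriction of characters to the lattice $\Lambda$ is a local homeomorphism. So $\chi$ has a continuous section near $1$, and it is onto because $\widehat\Lambda$ is connected. Patching finitely many translates of the local section, we obtain a Borel section $x\mapsto W_x$ over $\widehat\Lambda$ with relatively compact range.

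{\it Step 3: a bounded group covering $\widehat\Lambda$.} Define $\omega(x,y)\in X$ by
\[
W_xW_y\equiv\exp(\omega(x,y))\,W_{xy}\pmod{\TG}.
\]
The function $\omega$ is Borel with relatively compact range. Conjugation by $W_x$ is a bounded linear map of $X$, which we write as $x\cdot{}$. Associativity gives
\[
\omega(x,y)+\omega(xy,z)=x\cdot\omega(y,z)+\omega(x,yz).
\]
Put $\beta(x)=\int_{\widehat\Lambda}\omega(x,z)\,dz$. Integrating over $z$ yields $\omega(x,y)+\beta(xy)=x\cdot\beta(y)+\beta(x)$. Lift $\beta$ to $Z$ by a bounded linear section. Then $W'_x=\exp(-\beta(x))W_x$ is multiplicative modulo $\TG$, and its range is again relatively compact.

Thus $\bK=\TG\{W'_x\}$ is a bounded group that $\chi$ maps onto $\widehat\Lambda$. By \eqref{bounded} it is contained in no larger bounded subgroup of $\cW$. So it is closed, and it contains $\TL$, because $\TL\bK$ is a bounded group. It follows that $\bK/\TG$ is compact and isomorphic to $\widehat\Lambda$. In particular $\bK$ is locally compact. It contains $\bH\supset\TG$, so $\bK/\TL$ is compact too.

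{\it Step 4: the phase space.} By \eqref{bounded}, commutators in $\bK$ lie in $\TG$. Modulo $\T$ they define a continuous map $\widehat\Lambda\times\widehat\Lambda\to\Gamma$, which is trivial by connectedness. So $K=\bK/\T$ is abelian, and the commutator is an alternating bicharacter $\Omega$ on $K$. The groups $\Gamma$ and $\Lambda$ are lattices in $K$, and $\Omega$ identifies $K/\Gamma$ with $\widehat\Lambda$. In particular $\Gamma=\Lambda^\circ$.

The map $K/\Lambda\to\widehat\Gamma$ defined by $\Omega$ is injective, by \eqref{kernel} and \eqref{bounded} with the sides exchanged. Its image is compact. If $\gamma$ annihilates the image, then $u_\gamma$ commutes with $\bK$. It is then right multiplication by an element of $A$ whose coefficients are unchanged by all characters of $\Lambda$. This element is a scalar, so $\gamma$ is trivial. Thus $K/\Lambda\cong\widehat\Gamma$.

Consequently the map $K\to\widehat K$ sends $\Lambda$ isomorphically onto $\widehat{K/\Gamma}$ and induces an isomorphism of the quotients. It is a continuous bijection of second countable locally compact groups, and so $(K,\Omega)$ is a phase space.

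{\it Step 5: the module is $M^1$.} Each $W\in\bK$ is multiplication by the character $\chi_W$, followed by a matrix over $A$ of uniformly bounded norm. So $\bK$ acts boundedly and strongly continuously on $\cH$. Averaging the inner product over $\bK/\TG$, we make the action unitary.

An operator that commutes with $\bK$ commutes with $pM_k(A)p$, which is weakly dense in $N=\TL'$. It therefore lies in $\TL''$. As $p$ is full, this is the twisted group von Neumann algebra of $\Lambda$, acting faithfully from the right. Invariance under all characters of $\Lambda$ forces the operator to be a scalar. Hence $\cH$ carries the irreducible representation $\pi$ of the phase space $K$.

Choose $\eta\in\cH\setminus\{0\}$ such that $\langle\xi,\eta\rangle$ is one of the $k$ coordinates of $\xi$ at the identity of $\Lambda$. Then $\sum_\lambda|\langle r_\lambda\xi,\eta\rangle|\le\|\xi\|_1$. Since $\bK$ is bounded on $E$,
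\[
\int_K|\langle\pi(x)\xi,\eta\rangle|\,dx\le\int_{K/\Lambda}\|\pi(x)\xi\|_1\,dx<\infty\qquad(\xi\in E).
\]
By \eqref{window}, $E\subset M^1$ and $\eta\in M^1$. Conversely let $f\in M^1$, and choose $h\in E$ with $\langle h,\eta\rangle\ne0$. With $g=\eta$, the integral in \eqref{moyal} converges absolutely in $E$. Hence $f\in E$.
\end{proof}

Theorems \ref{blocks} and \ref{reduction}, together with Theorem \ref{abelian} applied to $E_0$, give our main theorem.

\begin{theorem}[Main result]\label{main}
Let $\Gamma$ and $\Lambda$ be countable groups without nontrivial finite normal subgroups, and let $\sigma$ and $c$ be arbitrary $2$-cocycles. Let $E$ be an equivalence bimodule between $\ell^1(\Gamma,\sigma)$ and $\ell^1(\Lambda,c)$. Then there are an isomorphism $\Gamma/\Delta(\Gamma)\cong\Lambda/\Delta(\Lambda)$ and a closed subspace $E_0\subset E$ such that:
\begin{enumerate}
\item $E$ is the $\ell^1$-direct sum of the spaces $E_0U_\lambda$, one for each coset of $\Delta(\Lambda)$;
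\item $V_\gamma E_0=E_0U_\lambda$ exactly when the cosets of $\gamma$ and $\lambda$ correspond;
\item $E_0$ is an equivalence bimodule between $\ell^1(\Delta(\Gamma),\sigma)$ and $\ell^1(\Delta(\Lambda),c)$, and it is a Gabor bimodule.
\end{enumerate}
\end{theorem}

\section{Applications to Gabor analysis and group algebras}

For a real skew-symmetric $n\times n$ matrix $\theta$, let $\mathcal A_\theta$ be the Wiener algebra of $\Z^n$ with cocycle $e^{\pi i\,\lambda\cdot\theta\mu}$. The unweighted algebras $\mathcal A^1(\Lambda,c)$ of \cite{Lu} are of this form. The group $SO(n,n|\Z)$ of the form $\sum x_jx_{n+j}$ acts by $\theta\mapsto(a\theta+b)(c\theta+d)^{-1}$, wherever this is defined.

We use the following known results. Let $G=\R^d\times\Z^m\times F$ with $F$ finite and $2d+m=n$. Suppose that a lattice in $G\times\widehat G$ and its adjoint are both isomorphic to $\Z^n$, and that they yield the matrices $\theta$ and $\theta'$.
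\begin{itemize}
\item The Schwartz space $\mathscr S(G)$ is an equivalence bimodule between the smooth noncommutative tori. It has a connection with constant scalar curvature, which is nonzero if $d>0$; see \cite{Ri} and \cite[Section 2]{Li}.
\item The matrices $\theta$ and $\theta'$ lie in one $SO(n,n|\Z)$-orbit \cite{Sc,Li}. Conversely, every pair in one orbit arises in this way, up to changes of basis and the addition of integer matrices \cite[Section 4]{Li}.
\item $M^1(G)$ is an equivalence bimodule between $\mathcal A_{\theta'}$ and $\mathcal A_\theta$ \cite{Lu,JL}. This uses the spectral invariance of these algebras \cite{GL,Au}.
\end{itemize}

\begin{theorem}\label{tori}
Let $\theta$ and $\theta'$ be arbitrary real skew-symmetric matrices, of sizes $n$ and $n'$.
\begin{enumerate}
\item If $E$ is an equivalence bimodule between $\mathcal A_{\theta'}$ and $\mathcal A_\theta$, then $n=n'$, and $E$ is Feichtinger's algebra $M^1(\R^d\times\Z^m\times F)$ with $2d+m=n$ and $F$ finite. The two algebras act by time-frequency shifts along a lattice and its adjoint.
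\item $\mathcal A_{\theta'}$ and $\mathcal A_\theta$ are Morita equivalent if and only if $n=n'$ and $\theta,\theta'$ lie in one $SO(n,n|\Z)$-orbit.
\item Every algebra isomorphism $\phi:\mathcal A_{\theta'}\to\mathcal A_\theta$ has the form
\[
\phi(V_\gamma)=\chi(\gamma)\,y\,U_{L\gamma}\,y^{-1},
\]
with $L\in GL_n(\Z)$, $|\chi(\gamma)|=1$ and $y$ invertible in $\mathcal A_\theta$. The algebras are isomorphic if and only if $n=n'$ and $\theta'-L^t\theta L$ has integer entries for some $L\in GL_n(\Z)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The phase space satisfies $K/\Gamma\cong\T^n$ and $K/\Lambda\cong\T^{n'}$. So it is a compactly generated abelian Lie group of dimension $n=n'$. Such a phase space is standard; we recall the argument and refer to \cite{PSV} for the general question.

The maximal torus $T\cong\T^m$ is isotropic, and $\Omega$ maps $K$ onto $\widehat T$. Lift a basis of $\widehat T$ to $K$, and correct the lifts one after another by elements of $T$ so that they become mutually orthogonal. Together with $T$ they span a standard phase space $\Z^m\times\T^m$, which splits off orthogonally. Its complement is self-dual and contains no torus. It is therefore the orthogonal sum of a vector group and a finite group, and both have symplectic bases.

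(2) This follows from (1) and the results just recalled.

(3) Here $E=\mathcal A_\theta$, so $M^1(G)$ is free of rank one on either side. We first show that $d=0$, by the Balian--Low argument of \cite{Lu2}. The free generators form an open set, so we may choose one, $g$, in $\mathscr S(G)$. The map $a\mapsto ga$ extends to an isomorphism $\ell^2(\Z^n)\to L^2(G)$. Hence the algebra-valued inner product $\langle g,g\rangle$ is invertible, and its inverse is smooth by spectral invariance. It follows that $g$ freely generates $\mathscr S(G)$ over the smooth algebra. A connection on a free module of rank one has the form $\delta_j+a_j$, where the $\delta_j$ are the canonical derivations. Its curvature $\delta_ia_j-\delta_ja_i+[a_i,a_j]$ has trace zero. So the constant curvature vanishes, and $d=0$.

Now $G=\Z^n\times F$ and $M^1(G)=\ell^1(G)$. The lattice $\Lambda$ projects injectively onto a subgroup of finite index in $G$, and $\ell^1(G)$ is free over $\mathcal A_\theta$ with rank equal to that index. The trace shows that the rank is well defined, so $\Lambda$ projects bijectively onto $G$. The same holds for $\Gamma$. The point mass at $0$ is thus a free generator, which corresponds to an invertible $y\in\mathcal A_\theta$. It satisfies $\phi(V_\gamma)y=\chi(\gamma)yU_{L\gamma}$, where $L$ is the composite $\Gamma\cong G\cong\Lambda$.

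Comparing commutators shows that $\theta'-L^t\theta L$ is integral. Conversely, under this condition the two cocycles differ by a symmetric cocycle, which is a coboundary.
\end{proof}

At the other extreme are the groups with infinite conjugacy classes, that is, with trivial FC-centre.

\begin{corollary}
Let $\Gamma$ and $\Lambda$ have infinite conjugacy classes. Then $\ell^1(\Gamma,\sigma)$ and $\ell^1(\Lambda,c)$ are Morita equivalent if and only if some isomorphism $\delta:\Gamma\to\Lambda$ matches the cohomology classes of $\sigma$ and $c$. Every isomorphism of the algebras has the form $V_\gamma\mapsto\chi(\gamma)\,yU_{\delta(\gamma)}y^{-1}$, with $|\chi(\gamma)|=1$ and $y$ invertible.
\end{corollary}
\begin{proof}
In Theorem \ref{main} the space $E_0$ is a line. It is spanned by a free generator $y$ of $E$, and $V_\gamma y=\chi(\gamma)yU_{\delta(\gamma)}$. Both statements follow.
\end{proof}

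We turn to untwisted group algebras. Let $\Gamma$ have no nontrivial finite normal subgroup. Put $D=\Delta(\Gamma)$, written additively, and put $Q=\Gamma/D$ and $Z=\ell^1(D)$. The group $Q$ acts on $D$ with finite orbits, and $\Gamma$ has an extension class $[\Gamma]\in H^2(Q,D)$.

Let $\cL$ be an invertible $Z$-module whose class in $\bigwedge^2D$ is $Q$-invariant. For each $q\in Q$ there is then an automorphism $T_q$ of $\cL$ with $T_q(z\xi)=q(z)T_q\xi$, and it is unique up to a unit of $Z$. The winding classes of the units $T_qT_{q'}T_{qq'}^{-1}$ form a $2$-cocycle. Its class
\[
w(\cL)\in H^2(Q,D)
\]
depends only on the class of $\cL$. The automorphism $-1$ of $D$ fixes $\bigwedge^2D$ and reverses winding classes. Hence $2w(\cL)=0$.

\begin{theorem}\label{groups}
Let $\Gamma$ be as above, and let $\Lambda$ be any countable group. Then $\ell^1(\Lambda)$ is Morita equivalent to $\ell^1(\Gamma)$ if and only if $\Lambda$ is an extension of $Q$ by the $Q$-module $D$ with
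\[
[\Gamma]-[\Lambda]=w(\cL)\qquad\text{for some }\cL\in\big({\textstyle\bigwedge^2}D\big)^Q .
\]
\end{theorem}
\begin{proof}
Let $E$ be an equivalence bimodule. The centre of $\ell^1(\Gamma)$ lies in $Z$, so it has no nontrivial idempotents. The same then holds for the centre of $\ell^1(\Lambda)$. Hence $\Lambda$ has no nontrivial finite normal subgroup, and Theorem \ref{main} applies.

The algebras $A_0$ and $B_0=Z$ are commutative, so they act on $\cL=E_0$ as the same algebra of operators. By Theorem \ref{classical}(2) we may identify $\Delta(\Lambda)$ with $D$ in such a way that $u_x$ and $r_x$ agree on $E_0$ up to a scalar. Choose sections $q\mapsto\gamma_q$ and $q\mapsto\lambda_q$, with cocycles $a$ and $b$. Thus $\gamma_q\gamma_{q'}=a(q,q')\gamma_{qq'}$ and $\lambda_q\lambda_{q'}=b(q,q')\lambda_{qq'}$. The operator $T_q\xi=V_{\gamma_q}\xi U_{\lambda_q}^{-1}$ preserves $E_0$. It conjugates $u_x$ according to $\gamma_q$ and $r_x$ according to $\lambda_q$, so the two actions of $Q$ on $D$ agree. The unit $T_qT_{q'}T_{qq'}^{-1}$ has winding class $a(q,q')-b(q,q')$. This proves necessity.

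For sufficiency we first choose the $T_q$ well. The class of $\cL$ comes from an invariant class in $\bigwedge^2D_1$, for some finitely generated invariant subgroup $D_1\subset D$. So $\cL$ is induced from an invertible module $\cL_1$ over $\ell^1(D_1)$. The group $Q$ acts on $D_1$ through a finite quotient $F$.

Let $I$ be the augmentation ideal of $\ell^1(D_1)$. Choose semilinear automorphisms $T_f$ of $\cL_1$, for $f\in F$, that act trivially on the line $\cL_1/I\cL_1$. By Theorem \ref{classical}(3),
\[
T_fT_{f'}=U_{d(f,f')}\exp\big(v(f,f')\big)\,T_{ff'},
\]
with unique $d(f,f')\in D_1$ and $v(f,f')\in I$. Here $v$ is a cocycle of a finite group with values in a vector space. It is a coboundary, so we may assume that $v=0$. Inducing to $\cL$ gives uniformly bounded operators $T_q$ with $T_qT_{q'}=U_{d(q,q')}T_{qq'}$.

By hypothesis we can choose the sections so that $a-b=d$. The right $\ell^1(\Lambda)$-module $E=\cL\otimes_Z\ell^1(\Lambda)$ is a finitely generated projective generator. The formula
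\[
V_{x\gamma_q}(\xi\otimes y)=U_xT_q\xi\otimes U_{\lambda_q}y\qquad(x\in D)
\]
defines a bounded action of $\Gamma$ on it. Decomposing along the cosets of $D$ identifies $E$ with $\ell^1(\Gamma)\otimes_Z\cL$. Therefore
\[
\operatorname{End}_{\ell^1(\Lambda)}(E)=\operatorname{Hom}_Z\big(\cL,\ \ell^1(\Gamma)\otimes_Z\cL\big)=\ell^1(\Gamma),
\]
and $E$ is an equivalence bimodule.
\end{proof}

\begin{corollary}\label{super}
Let $\Gamma$ be a countable group without nontrivial finite normal subgroups. Suppose that $\Delta(\Gamma)$ is central or has rank at most one. If $\Lambda$ is a countable group and $\ell^1(\Lambda)$ is isomorphic or Morita equivalent to $\ell^1(\Gamma)$ as a complex algebra, then $\Lambda\cong\Gamma$.

This applies to all groups with infinite conjugacy classes and to all groups with unique roots. In particular it applies to torsion-free nilpotent groups and to bi-orderable groups.
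\end{corollary}
\begin{proof}
If $D$ is central, we can take $T_q=1$. If $D$ has rank at most one, then $\big({\textstyle\bigwedge^2}D\big)^Q=0$. In both cases $w=0$.

A group with unique roots is torsion-free. If $x$ lies in its FC-centre and $g$ is arbitrary, then $(xgx^{-1})^n=g^n$ for some $n\ge1$. Hence $x$ is central.
\end{proof}

The term $w(\cL)$ cannot be omitted from Theorem \ref{groups}.

\begin{example}\label{quat}\rm
Let $\mathcal O$ be the lattice of Hurwitz quaternions, and let $Q=\{\pm1,\pm i,\pm j,\pm k\}$ act by left multiplication. Put $D=\operatorname{Hom}(\mathcal O,\Z)$, so that $\widehat D=\mathbb H/\mathcal O$. The form $\omega(x,y)=\operatorname{Re}(x(i+j)\bar y)$ is alternating, integral on $\mathcal O$, and $Q$-invariant. Let $\cL$ be the corresponding module.

Suppose that $w(\cL)=0$. The proof of Theorem \ref{groups} then gives operators with $T_qT_{q'}=T_{qq'}$, so the line bundle of $\cL$ is $Q$-equivariant. By averaging, it has an invariant unitary connection with constant curvature. The holonomy along straight loops at the origin is an invariant function $\alpha:\mathcal O\to\T$ with
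\[
\alpha(x+y)=(-1)^{\omega(x,y)}\alpha(x)\alpha(y).
\]
Invariance forces $\alpha(qx-x)=(-1)^{\omega(x,qx)}$. For $x=1$ and $q=j$ this gives $\alpha(j-1)=-1$. For $x=\frac12(1+i+j+k)$ and $q=i$ it gives $\alpha(-1-j)=1$. But $-1-j=j(j-1)$, which contradicts invariance.

Hence $w(\cL)\neq0$. The split extension $D\rtimes Q$ and the non-split extension with class $w(\cL)$ are non-isomorphic four-dimensional crystallographic groups with Morita equivalent $\ell^1$-algebras.
\end{example}

\section{Conclusion}

For countable groups without nontrivial finite normal subgroups, every Morita equivalence of twisted $\ell^1$-algebras is assembled from an isomorphism of the quotients by the FC-centres and a Gabor bimodule. Three questions are not settled here. First, in the presence of finite normal subgroups we obtain only Theorem \ref{blocks}, Proposition \ref{stab} and the first assertion of Theorem \ref{reduction}. Second, we do not know whether a nonzero class $w(\cL)$ can arise from an isomorphism of algebras, as opposed to a Morita equivalence. If it cannot, then $\ell^1(\Gamma)$ determines every countable torsion-free group $\Gamma$. Third, our arguments use that $\cG$ is bounded, so they do not apply as they stand to the weighted algebras $\mathcal A^1_v(\Lambda,c)$ of \cite{Lu}.

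\end{document}
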